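\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Topological hyperbolicity in intermediate Kodaira dimension]{Topological hyperbolicity of the base of a family of minimal manifolds of intermediate Kodaira dimension}
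\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topological hyperbolicity problem of L\"u-Sun-Zuo and Viehweg's question on the weak positivity of the logarithmic cotangent bundle. We consider families of minimal manifolds, of any dimension, which have Kodaira dimension one or an Iitaka fibration of maximal variation, and whose canonical system is non-empty and without fixed component on a finite \'etale cover. The fundamental group of the base of such a family contains a non-abelian free group unless the family is isotrivial, and Viehweg's question has a positive answer. The main technical result is an infinitesimal Torelli theorem which needs no information on the singular fibers of the Iitaka fibration.
\end{abstract}

\maketitle

\section{Introduction}
The Shafarevich conjecture has led to the principle that a variety which parameterizes smooth projective varieties with semi-ample canonical bundle should be hyperbolic in every reasonable sense. The analytic and birational forms of this principle are now largely established \cite{VZ03,PS17,CP19,Den22,DLSZ}. They have been carried over to Birkar's stable minimal models by Shentu-Zhao \cite{SZ23} and Shentu \cite{She25}, and to moduli stacks by Casalaina-Martin and Zhjeqi \cite{CZ26}. These works rely on the Higgs sheaves of Viehweg-Zuo, which come from a variation of Hodge structure on the complement of an auxiliary divisor in the base. Such a variation gives no representation of the fundamental group of the base, and its Hodge metric has poles along the auxiliary divisor. The following two problems have remained open.
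\begin{itemize}
\item (L\"u-Sun-Zuo \cite{LSZ}) Let $S$ be the base of a family with quasi-finite classifying map. Is $S$ \emph{topologically hyperbolic}? This means that for every irreducible closed subvariety $Z$ of positive dimension, with normalization $Z^\nu$, the group $\pi_1(Z^\nu)$ has exponential growth and its image in $\pi_1(S)$ is infinite and non-abelian.
\item (Viehweg \cite{Vie01}, Viehweg-Zuo \cite{VZ02}) Let $S$ be the base of a family with generically finite classifying map. Is its logarithmic cotangent bundle weakly positive?
\end{itemize}
In this article we treat both problems for two classes of fibers of arbitrary dimension.

By a \emph{minimal manifold} we mean a connected projective manifold $X$ with $K_X$ semi-ample. Let $g:X\to Y$ be its Iitaka fibration. We say that $g$ has \emph{maximal variation} if its Kodaira-Spencer map is injective at a general point of $Y$. We call $X$ \emph{mobile} if $|K_X|$ is non-empty and has no fixed component, and \emph{virtually mobile} if some finite \'etale cover of $X$ is mobile. For a smooth projective family $f$, let $r(f)$ be the rank of its Kodaira-Spencer map at a general point.

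\begin{thm}\label{thm_main}
Let $f:X\to S$ be a smooth projective family of minimal manifolds over a normal quasi-projective variety. Assume that the general fiber is virtually mobile, and that it has either Kodaira dimension one or an Iitaka fibration of maximal variation.
\begin{itemize}
\item\emph{(exponential growth)} If $r(f)>0$, then $\pi_1(S)$ contains a non-abelian free group.
\item\emph{(big monodromy)} If $r(f)=\dim S$, then there are a representation $\pi_1(S)\to{\rm GL}_N(\bZ)$ and a dense open subset $S'\subset S$, with analytic complement, such that the image of $\pi_1(Z^\nu)$ contains a non-abelian free group for every positive dimensional irreducible closed subvariety $Z$ that meets $S'$.
\item\emph{(weak positivity)} If $r(f)=\dim S$ and $S$ is smooth, then $\Omega_{\overline S}(\log D)$ is weakly positive in the sense of Viehweg for every smooth projective compactification $\overline S$ whose boundary $D$ is a simple normal crossing divisor.
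\end{itemize}
\end{thm}

One kind of fiber plays a special role. A mobile manifold of Kodaira dimension one is \emph{extremal} if its Iitaka fibration is an isotrivial fibration over $\bP^1$ whose local exponents $b_P$ satisfy $\sum(1-b_P)=1$ (Definition \ref{defn_extremal}).

\begin{cor}\label{cor_main}
Let $f:X\to S$ be a polarized smooth projective family of minimal manifolds over a normal quasi-projective variety, with quasi-finite classifying map. Assume that every fiber is virtually mobile and has either Kodaira dimension one or an Iitaka fibration of maximal variation. Let $Z\subset S$ be an irreducible closed subvariety of positive dimension.
\begin{enumerate}
\item $\pi_1(Z^\nu)$ contains a non-abelian free group.
\item So does its image in $\pi_1(S)$, except possibly when the general fiber over $Z$ has an extremal finite \'etale cover.
\end{enumerate}
In particular, $S$ is topologically hyperbolic if no fiber has an extremal finite \'etale cover. This is the case when all the Iitaka fibrations have maximal variation.
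\end{cor}

Two examples indicate how far the periods of the fibers can be used.
\begin{enumerate}
\item\emph{An extremal family.} The minimal elliptic surfaces $y^2=x^3+z^3(z-1)^3(z-s)^3x$, for $s\neq0,1$, are simply connected and mobile, with four fibers of type $III^\ast$. Their Picard number is $30=h^{1,1}$, so their periods are constant. Theorem \ref{thm_main} nevertheless applies to this family.
\item\emph{An empty canonical system.} Dolgachev surfaces are simply connected, have $p_g=0$ and have moduli. They are not virtually mobile, and no Torelli theorem holds for them or their covers.
\end{enumerate}

\begin{exmp}[Families of manifolds of Kodaira dimension one]
Give the base of the Iitaka fibration the orbifold structure defined by the multiple fibers. By Proposition \ref{prop_mobile}, the manifold is virtually mobile if this orbifold has non-negative canonical degree. It is also virtually mobile if the general Iitaka fiber has trivial canonical bundle and the orbifold is good. So Theorem \ref{thm_main} covers all minimal manifolds of Kodaira dimension one that are fibered without multiple fibers in abelian varieties, Calabi-Yau manifolds or hyperk\"ahler manifolds. The base curve may be rational, and the singular fibers are otherwise arbitrary.
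\end{exmp}

\begin{exmp}[Families with globally generated canonical bundle]
If the fibers have globally generated canonical bundle and Iitaka fibrations of maximal variation, then both problems above have a positive answer, in every Kodaira dimension. The Iitaka fibrations need not be flat and their bases may be singular.
\end{exmp}

We do not settle the two problems in general. Our results say nothing about manifolds of general type of dimension at least two or about manifolds that are not virtually mobile. They say little about Iitaka fibrations of non-maximal variation over a base of dimension at least two (see Remark \ref{rmk_corank}). The exception in Corollary \ref{cor_main}(2) is also left open.

The notion of \emph{topological hyperbolicity} is due to L\"u-Sun-Zuo \cite{LSZ}. They verified its conditions for smooth subvarieties of a projective manifold with a quasi-finite period map. For families of elliptic surfaces of Kodaira dimension one without multiple fibers, they proved that $\pi_1(Z^\nu)$ is infinite and non-abelian \cite[Theorem B]{LSZ}. That theorem is the closest earlier result. Corollary \ref{cor_main}(1) extends it to every dimension and gives the exponential growth expected there. The idea of following the positions of the singular fibers when the periods are constant comes from \cite{LSZ} and Oguiso-Viehweg \cite{OV01}. They keep these fibers apart by means of Kodaira's classification, which has no counterpart in higher dimension. We use an integrability argument instead.

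The \emph{weak positivity} of the logarithmic cotangent bundle was proved by Zuo \cite{Zuo00} and Brunebarbe \cite{Bru18} for varieties with a generically immersive period map. Viehweg-Zuo \cite{VZ02} discuss the question for moduli spaces, where such a period map is not available in general.

The \emph{infinitesimal Torelli theorem} is classical when the canonical bundle is trivial \cite{Gri68}. For elliptic surfaces it was studied by Ki\u{\i} \cite{Kii78}, Lieberman-Wilsker-Peters \cite{LWP77}, Saito \cite{Sai83} and Kloosterman \cite{Klo04,Klo22}. Their work reduces the problem to multiplication maps on the base curve, and it exhibits the extremal surfaces as exceptions. Ikeda \cite{Ike19} showed that the theorem can fail when the canonical system has a fixed component. The twisted periods which occur for isotrivial fibrations over $\bP^1$ are those of Deligne-Mostow \cite{DM86}.

Theorem \ref{thm_main} follows from the next statement, in which there is no auxiliary divisor.

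\begin{thm}[=Theorem \ref{thm_VHS}]\label{thm_main_VHS}
Under the assumptions of Theorem \ref{thm_main}, there is a polarized integral variation of Hodge structure on the whole of $S$ whose period map has rank at least $r(f)$ at a general point.
\end{thm}

The starting point is that a first order deformation which annihilates a holomorphic volume form is trivial where the form does not vanish. On a minimal manifold this locus is a union of Iitaka fibers. So the deformation is obtained by regluing along vector fields that are defined on whole fibers. A splitting theorem of Takegoshi removes the vertical part of these fields, and what remains is tangent to the directions in which the Iitaka fibers do not vary.

In \S2 we carry out this reduction. In \S3 we deduce the infinitesimal Torelli theorems and give criteria for virtual mobility. Theorem \ref{thm_main_VHS} is proved in \S4, and \S5 contains the proofs of Theorem \ref{thm_main} and Corollary \ref{cor_main}.

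{\bf Notations:}
\begin{itemize}
\item Varieties are irreducible and defined over $\bC$. Finite \'etale covers are connected. The word \emph{general} refers to a dense Zariski open subset.
\item For a smooth projective family $f:X\to S$ and a smooth point $s\in S$, we write $\rho_s:T_{S,s}\to H^1(X_s,T_{X_s})$ for the Kodaira-Spencer map.
\item The classifying map takes values in Viehweg's moduli space of manifolds with a polarization up to numerical equivalence \cite{Vie95}.
\item A variation of Hodge structure on a normal variety $S$ is a local system on $S$ with a holomorphic Hodge filtration that satisfies the usual axioms. The differential of its period map is the Higgs field $v\mapsto\theta_v$, which we only consider at smooth points.
\end{itemize}

\section{Vector fields along the Iitaka fibration}\label{section_vector_fields}
\subsection{Setting}
In this section $X$ is a mobile minimal manifold of dimension $n$, and $h\in H^1(X,\Omega_X)$ is an ample class. The Iitaka fibration $g:X\to Y$ satisfies $g_\ast\sO_X=\sO_Y$ and $\omega_X^{\otimes m}\simeq g^\ast A$ for some $m>0$ and some ample line bundle $A$. The canonical bundle of a general fiber $F$ is torsion and has a non-zero section, so it is trivial. Define
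$$N(X):=\{v\in H^1(X,T_X)\mid v\ip h=0\textrm{ and }v\ip\Omega=0\textrm{ for all }\Omega\in H^0(X,\omega_X)\}.$$
Here $v\ip h\in H^2(X,\sO_X)$ and $v\ip\Omega\in H^1(X,\Omega^{n-1}_X)$. A finite \'etale cover of $X$ is again mobile, and we always give it the pullback of $h$.

Let $\Omega\in H^0(X,\omega_X)$. Since $\Omega^{\otimes m}$ is the pullback of a section of $A$, we have
\begin{align}\label{align_saturated}
\{\Omega\neq0\}=g^{-1}(U_\Omega)
\end{align}
for an open subset $U_\Omega\subset Y$. Let $U$ be the union of the $U_\Omega$ and let $X_U:=g^{-1}(U)$. Then $X\backslash X_U$ is the base locus of $|K_X|$, which has codimension at least two. By (\ref{align_saturated}), the sheaf $H:=g_\ast\omega_X$ is invertible on $U$, and $\omega_X\simeq g^\ast H$ on $X_U$. If $\dim Y=1$, then $U=Y$.

\subsection{The horizontal sheaf}
Contraction with $h$ gives a map $\lambda:g_\ast T_X\to R^1g_\ast\sO_X$. Define
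$$\sF:=\ker(\lambda)|_U.$$
We need the following theorem of Takegoshi \cite[Theorem 5.2 and \S6]{Tak95}.

\begin{thm}\label{thm_Takegoshi}
Let $g:X\to Y$ be a proper surjective morphism from a connected K\"ahler manifold of dimension $n$ to a reduced analytic space. Then the map $g_\ast\Omega_X^{n-q}\to R^qg_\ast\omega_X$ given by the $q$-th power of the K\"ahler class has an $\sO_Y$-linear right inverse.
\end{thm}

\begin{lem}\label{lem_F}
The sheaf $\sF$ is a direct summand of $g_\ast T_X|_U$. The natural map $\sF\to T_U$ is injective, and at a general point its image is the kernel of the Kodaira-Spencer map of $g$.
\end{lem}
\begin{proof}
On $U$ we have $g_\ast T_X\otimes H\simeq g_\ast\Omega_X^{n-1}$ and $R^1g_\ast\sO_X\otimes H\simeq R^1g_\ast\omega_X$. For a vector field $\xi$ and a holomorphic $n$-form $\Omega$, contracting the identity $h\wedge\Omega=0$ gives $(\xi\ip h)\wedge\Omega=-h\wedge(\xi\ip\Omega)$. Hence $\lambda\otimes{\rm Id}_H$ is, up to sign, the map in Theorem \ref{thm_Takegoshi} with $q=1$. So $\lambda|_U$ is a split surjection, which proves the first claim.

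Since $g_\ast\sO_X=\sO_Y$, every section of $g_\ast T_X$ induces a derivation of $\sO_Y$. At a general point $y$, with fiber $F$ of dimension $r$, we get the exact sequence
$$0\to H^0(F,T_F)\to g_\ast T_X\otimes\bC(y)\to T_{Y,y}\to H^1(F,T_F).$$
As $\omega_F$ is trivial, the restriction of $\lambda$ to $H^0(F,T_F)$ is identified with the map $H^0(F,\Omega_F^{r-1})\to H^1(F,\omega_F)$ given by $h$. This is an isomorphism by the hard Lefschetz theorem. Therefore $\sF\otimes\bC(y)$ maps isomorphically onto the kernel of $T_{Y,y}\to H^1(F,T_F)$. Since $\sF$ is torsion free, $\sF\to T_U$ is injective.
\end{proof}

\subsection{The kernel of the period map}
By Lemma \ref{lem_F} and the Leray spectral sequence, there are inclusions
$$H^1(U,\sF)\subset H^1(U,g_\ast T_X)\subset H^1(X_U,T_X).$$

\begin{prop}\label{prop_kernel}
Restriction to $X_U$ embeds $N(X)$ into
$$\{w\in H^1(U,\sF)\mid aw=0\textrm{ in }H^1(U,\sF\otimes H)\textrm{ for all }a\in H^0(Y,H)\}.$$
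\end{prop}
\begin{proof}
The restriction $H^1(X,T_X)\to H^1(X_U,T_X)$ is injective, because $X\backslash X_U$ has codimension at least two. Let $v\in N(X)$. On $g^{-1}(U_\Omega)$, contraction with $\Omega$ is an isomorphism $T_X\simeq\Omega_X^{n-1}$. Hence $v$ vanishes on $g^{-1}(U_\Omega)$ for every $\Omega$. Its image in $H^0(U,R^1g_\ast T_X)$ is therefore zero, and $w:=v|_{X_U}$ lies in $H^1(U,g_\ast T_X)$.

Consider the Leray spectral sequence of $\sO_X$ for $X_U\to U$. The class $w\ip h$ lies in the first step of the Leray filtration. No differential arrives at the position $(1,1)$, so
$$E_\infty^{1,1}\subset E_2^{1,1}=H^1(U,R^1g_\ast\sO_X),$$
and the image of $w\ip h$ in this group is $\pm H^1(\lambda)(w)$. Since $v\ip h=0$, we get $H^1(\lambda)(w)=0$. Thus $w\in H^1(U,\sF)$.

Finally, $H^1(U,\sF\otimes H)$ is a subspace of $H^1(X_U,\Omega_X^{n-1})$, again by Lemma \ref{lem_F}. If $a$ corresponds to $\Omega$, then $aw$ is the restriction of $v\ip\Omega=0$.
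\end{proof}

\section{Infinitesimal Torelli theorems}
\subsection{Iitaka fibrations of maximal variation}
\begin{thm}\label{thm_Torelli_max}
Let $X$ be a mobile minimal manifold whose Iitaka fibration has maximal variation. Then $N(X)=0$. In particular, the map
$$H^1(X,T_X)\to{\rm Hom}(H^{n,0},H^{n-1,1})\oplus{\rm Hom}(H^{1,1},H^{0,2})$$
is injective.
\end{thm}
\begin{proof}
Lemma \ref{lem_F} gives $\sF=0$. Now apply Proposition \ref{prop_kernel}.
\end{proof}

Maximal variation passes to a finite \'etale cover $X'$ of a minimal manifold $X$. Indeed, the Iitaka fibration of $X'$ is the Stein factorization of $X'\to Y$. Its general fiber $F'$ is an \'etale cover of $F$, and $H^1(F,T_F)\to H^1(F',T_{F'})$ is injective.

\begin{rmk}\label{rmk_corank}
Suppose that $\omega_X$ is globally generated and that $g$ is flat onto $\bP^k$, $k\geq2$, with Kodaira-Spencer map of generic rank $k-1$. Then $g_\ast T_X$ is reflexive, so $\sF$ is a line bundle on $\bP^k$ and $H^1(\bP^k,\sF)=0$. Hence $N(X)=0$, and Case I in the proof of Theorem \ref{thm_VHS} shows that the conclusions of Theorem \ref{thm_main} hold for families of such manifolds. This includes flat elliptic threefolds over $\bP^2$ with $\omega_X\simeq g^\ast\sO(d)$, $d>0$, and non-constant $j$-invariant.
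\end{rmk}

\subsection{Isotrivial fibrations over a curve}\label{section_isotrivial}
Let $X$ be a mobile minimal manifold of Kodaira dimension one. Assume that $g$ is \emph{isotrivial}, that is, it does not have maximal variation. Write $H=\omega_Y\otimes\sL$, where $\sL:=g_\ast\omega_{X/Y}$. Note that $\deg H>0$.

Over the set $Y^o$ of regular values of $g$, the Higgs field of $R^{n-1}g_\ast\bC$ vanishes. So $\sL|_{Y^o}$ is a flat unitary line bundle for the Hodge metric. Let $e$ be a multivalued flat section of norm one. For $P\in Y$ with local coordinate $z$, let $b_P\in[0,1)$ be the number for which $z^{-b_P}e$ is single valued near $P$. Put
$$\Sigma:=\{P\in Y\mid b_P\neq0\}.$$

\begin{lem}\label{lem_exponents}
The section $z^{-b_P}e$ generates $\sL$ at $P$, and $\deg\sL=\sum_{P\in\Sigma}b_P$. The image of $g_\ast T_X\to T_Y$ is contained in $T_Y(-\Sigma)$.
\end{lem}
\begin{proof}
A holomorphic $n$-form on the complement of a divisor extends across it if and only if it is locally square integrable. Let $u$ be holomorphic on a punctured disc around $P$. By Fubini's theorem, the $n$-form $uz^{-b_P}e\wedge dz$ is square integrable near $g^{-1}(P)$ if and only if $|u|^2|z|^{-2b_P}$ is integrable near $P$. Since $0\leq b_P<1$, this means that $u$ is holomorphic at $P$. So $z^{-b_P}e$ is a generator. Its norm is $|z|^{-b_P}$, and the Poincar\'e-Lelong formula gives the degree.

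If a section of $g_\ast T_X$ projects to a vector field that is non-zero at $P$, then $g$ is a submersion along $g^{-1}(P)$. In that case the local monodromy is trivial and $P\notin\Sigma$.
\end{proof}

By Lemma \ref{lem_exponents}, $\sum_{P\in\Sigma}(1-b_P)$ is an integer. It is positive if $\Sigma\neq\emptyset$.

\begin{defn}\label{defn_extremal}
$X$ is \emph{extremal} if $Y\simeq\bP^1$ and $\sum_{P\in\Sigma}(1-b_P)=1$.
\end{defn}

\begin{thm}\label{thm_Torelli_iso}
Let $X$ be a mobile minimal manifold of Kodaira dimension one with isotrivial Iitaka fibration.
\begin{enumerate}
\item If $X$ is not extremal, then $N(X')=0$ for some finite \'etale cover $X'\to X$.
\item If $X$ is extremal, then the map $N(X)\subset H^1(Y,g_\ast T_X)\to H^1(Y,T_Y(-\Sigma))$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{lem_F} and \ref{lem_exponents}, $\sF=T_Y(-Z)$ for a divisor $Z\geq\Sigma$. Put $H':=\omega_Y(Z)\otimes\sL^{-1}$, $\ell:=\deg\sL$ and
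$$\ell':=\deg Z-\ell=\deg(Z-\Sigma)+\sum_{P\in\Sigma}(1-b_P).$$
If $q$ is the genus of $Y$, then $\deg H=2q-2+\ell$ and $\deg H'=2q-2+\ell'$. By Proposition \ref{prop_kernel} and Serre duality, $N(X)$ embeds into the dual of the cokernel of the multiplication map
$$\mu:H^0(Y,H)\otimes H^0(Y,H')\to H^0(Y,\omega_Y^{\otimes2}(Z)).$$

\emph{Case I: $q=0$.} Here $\ell\geq3$, so $\Sigma\neq\emptyset$ and $\ell'\geq1$. If $\ell'\geq2$, then $H$ and $H'$ have non-negative degree, $\mu$ is surjective and $N(X)=0$. If $\ell'=1$, then $X$ is extremal and $Z=\Sigma$, so $N(X)\subset H^1(Y,\sF)=H^1(Y,T_Y(-\Sigma))$. This proves (2), and it proves (1) for $q=0$.

In the remaining cases we may replace $X$ by its base change along a finite \'etale cover of $Y$. This replaces $\sL$, $\Sigma$ and $Z$ by their pullbacks.

\emph{Case II: $q\geq1$ and $\Sigma\neq\emptyset$.} Here $\ell,\ell'\geq1$. After a cover of degree three, both $H$ and $H'$ have degree at least $2q+1$. Multiplication of sections is surjective for such line bundles \cite[Theorem 6]{Mum70}.

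\emph{Case III: $q\geq1$ and $\Sigma=\emptyset$.} Here $\ell=0$, so $q\geq2$. A rank one local subsystem of $R^{n-1}g_\ast\bC|_{Y^o}$ has finite monodromy \cite[4.2.8]{Del71}, so after a cover we have $\sL\simeq\sO_Y$. Take a further cyclic cover of degree three. Then $\deg Z\neq1$. Moreover $Y$ is not hyperelliptic, because an automorphism of order three of a hyperelliptic curve has a fixed point. By Max Noether's theorem, the image of $\mu$ contains $H^0(\omega_Y^{\otimes2})$. This finishes the proof if $Z=0$.

Let $\deg Z\geq2$. Then $H^0(\omega_Y^{\otimes2}(Z))/H^0(\omega_Y^{\otimes2})=H^0(\omega_Y^{\otimes2}(Z)|_Z)$. If $a\in H^0(\omega_Y)$ has no zero on $Z$, the image of $a\cdot H^0(\omega_Y(Z))$ in this quotient is the hyperplane $\{x\mid\sum{\rm Res}(x/a)=0\}$. The residue pairing is perfect, so this hyperplane determines $a|_Z$ up to a scalar. Since $\omega_Y$ is very ample, two general forms give different hyperplanes. Hence $\mu$ is surjective.
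\end{proof}

\subsection{Virtual mobility in Kodaira dimension one}
Let $X$ be a minimal manifold of Kodaira dimension one. For $P\in Y$, let $m_P$ be the greatest common divisor of the coefficients of $g^\ast P$. The orbifold $(Y,\{m_P\})$ is \emph{good} if there is a finite cover of $Y$ by a smooth curve with ramification index exactly $m_P$ at all points above $P$, for every $P$. It is good unless $Y\simeq\bP^1$ and there is either exactly one multiple fiber, or exactly two with different multiplicities \cite{Fox52}.

\begin{prop}\label{prop_mobile}
$X$ is virtually mobile in each of the following cases.
\begin{enumerate}
\item $\deg K_Y+\sum_P(1-1/m_P)\geq0$.
\item The general fiber of $g$ has trivial canonical bundle and $(Y,\{m_P\})$ is good.
\end{enumerate}
\end{prop}
\begin{proof}
The orbifold is good in both cases. The normalized base change along a cover as above is \'etale over $X$ and has no multiple fibers. So we may assume that $m_P=1$ for all $P$.

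We first arrange that $\omega_X$ is the pullback of a line bundle on $Y$. In case (1), $Y$ has positive genus. After an \'etale base change of degree $m$ we have $A\simeq A_1^{\otimes m}$ for some line bundle $A_1$. Then we pass to an \'etale cover that trivializes the torsion bundle $\omega_X\otimes g^\ast A_1^{-1}$, and to its Iitaka fibration. In case (2), $K_X$ is linearly equivalent to a vertical divisor $E$. The divisor $mE$ is a pullback from $Y$, so $E=\sum a_Pg^\ast P$ with $a_P\in\bQ$. Since $E$ is integral and $m_P=1$, each $a_P$ is an integer.

Thus $\omega_X\simeq g^\ast H$ with $H=\omega_Y\otimes\sL$ and $\deg H>0$. Here $\sL=g_\ast\omega_{X/Y}$ has non-negative degree \cite{Fuj78}. It suffices to make $H$ globally generated by an \'etale cover of $Y$. Let $q$ be the genus of $Y$. If $q=0$ there is nothing to do. If $q\geq1$ and $\deg\sL>0$, then $\deg H\geq2q$ after a double cover. If $\deg\sL=0$, we may assume $q\geq3$. Torsion points are dense in ${\rm Pic}^0(Y)$, so there is a torsion bundle $\eta$ such that $\sL\otimes\eta$ is not of the form $\sO_Y(P-Q)$. Then $H\otimes\eta$ is globally generated, and we take a cover that trivializes $\eta$.
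\end{proof}

\section{Variations of Hodge structure associated with a family}
Throughout this section $f:X\to S$ is a smooth projective family of minimal manifolds of dimension $n$ over a normal quasi-projective variety, with a fixed relatively ample line bundle.

\subsection{\'Etale covers of the fibers}\label{section_covers}
A finite \'etale cover of one fiber need not extend over $S$. We pass to endomorphisms to get around this. Let $\Gamma$ be a characteristic subgroup of finite index in the fundamental group of a fiber. Every subgroup of finite index contains such a subgroup. Since $f$ is a topological fiber bundle, $\Gamma$ determines a Galois cover $\widetilde X_s\to X_s$ for every $s$. Over a small connected neighborhood $B$ of any point, these covers form a smooth projective family
$$\widetilde f:\widetilde X_B\to X_B\to B,$$
with a finite group $G$ of deck transformations. Two such families are locally isomorphic as covers of $X$, and the isomorphism is unique up to $G$. Let $\bH_B:=R^n\widetilde f_\ast\bZ/{\rm torsion}$. Since $G$ acts trivially by conjugation on $\End_G(\bH_B)$, these local systems glue to a polarized integral variation of Hodge structure $\bV_\Gamma$ on $S$. Its formation commutes with base change.

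\begin{lem}\label{lem_End}
Let $\bH$ be a variation of Hodge structure with an action of a finite group $G$. Then the Higgs fields of $\bH$ and $\End_G(\bH)$ vanish on the same tangent vectors.
\end{lem}
\begin{proof}
The Higgs field of $\End_G(\bH)$ is $[\theta_v,-]$ on $\End_G({\rm Gr}_F\bH)$. The operator $E$ that acts by $p$ on ${\rm Gr}^p_F$ commutes with $G$, and $[\theta_v,E]=\theta_v$.
\end{proof}

\begin{lem}\label{lem_cover_Torelli}
Let $s$ be a smooth point of $S$ and let $X'\to X_s$ be a finite \'etale cover with $N(X')=0$. If $\widetilde X_s$ dominates $X'$, then the kernel of the Higgs field of $\bV_\Gamma$ at $s$ is contained in $\ker\rho_s$.
\end{lem}
\begin{proof}
Let $v$ be in this kernel. By Lemma \ref{lem_End} and Griffiths' formula for the Higgs field, the pullback of $\rho_s(v)$ to $\widetilde X_s$ annihilates all holomorphic $n$-forms. Pullback along a finite \'etale cover is injective on the cohomology of vector bundles. Hence the pullback $v'$ of $\rho_s(v)$ to $X'$ annihilates $H^0(X',\omega_{X'})$. It also annihilates the polarization, which stays of type $(1,1)$ in the family. So $v'\in N(X')=0$, and $\rho_s(v)=0$.
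\end{proof}

\subsection{Families of extremal manifolds}\label{section_extremal}
In this subsection we assume that $\widetilde X_s$ is extremal for all $s$ outside a proper closed analytic subset of $S$.

By the invariance of plurigenera \cite{Siu02} and Grauert's theorem, the sheaves $\widetilde f_\ast\omega_{\widetilde X_B/B}^{\otimes m}$ are locally free and commute with base change. After shrinking $B$, their direct sum defines a morphism $g:\widetilde X_B\to Y_B$ over $B$ that restricts to the Iitaka fibration on every fiber. The space $Y_B$ is flat over $B$ and its fibers are smooth rational curves. Let $\Delta\subset Y_B$ be the set of critical values of the maps $g_s$. It is a closed analytic subset, finite over $B$. Shrinking $B$ again, we may assume that
$$Y_B=B\times\bP^1,\qquad\Delta\subset B\times\{|z|<1\}.$$

Let $B'\subset B$ be the complement of a proper closed analytic subset such that $B'$ is smooth, the fibers over $B'$ are extremal, and $\Delta$ is an unramified cover over $B'$. Since $B$ is normal, $B'$ is connected. For $s\in B'$, let $\Sigma_s\subset\Delta_s$ be the set defined in \S\ref{section_isotrivial}. Along a sheet of $\Delta$, the number $e^{2\pi\sqrt{-1}b_P}$ is the eigenvalue of a fixed local monodromy operator on a continuously varying line. So $b_P$ is locally constant, and the sets $\Sigma_s$ form an unramified cover of $B'$ of some degree $k$. Let $\Sigma_B$ be its closure in $Y_B$.

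\begin{prop}\label{prop_no_collision}
$\Sigma_B\to B$ is an unramified cover of degree $k$.
\end{prop}
\begin{proof}
The polynomial $\prod_{\sigma\in\Sigma_s}(z-\sigma)$ has bounded holomorphic coefficients on $B'$. They extend to $B$ by normality, and $\Sigma_B$ is the zero set of the extension. We have to show that it has no multiple root at any $s_0\in B$.

Suppose that it has one. Choose a sequence $s_j\in B'$ tending to $s_0$, and write $\Sigma_{s_j}=\{\sigma_{1j},\dots,\sigma_{kj}\}$. After passing to a subsequence and renumbering, the exponent $b_i$ at $\sigma_{ij}$ does not depend on $j$, each $\sigma_{ij}$ converges to a point $\sigma_i$, and $\sigma_1=\sigma_2$. For $c_j>0$ consider
$$\Omega_j:=c_j\prod_{i=1}^k(z-\sigma_{ij})^{-b_i}\,e\wedge dz.$$
By Lemma \ref{lem_exponents}, this is a single valued holomorphic $n$-form on the part of $\widetilde X_{s_j}$ above $\bC$. It is also holomorphic above $\infty$, since $\sum b_i=\deg\sL\geq3$. Choose $c_j$ so that
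$$\|\Omega_j\|^2=c_j^2\int_{\bC}\prod_{i=1}^k|z-\sigma_{ij}|^{-2b_i}\sqrt{-1}\,dz\wedge d\bar z=1.$$
Extremality gives $(1-b_1)+(1-b_2)\leq1$, that is, $b_1+b_2\geq1$. So the limit of the integrands is not integrable near $\sigma_1$, and Fatou's lemma gives $c_j\to0$.

The $L^2$ norm is a continuous metric on the vector bundle $\widetilde f_\ast\omega_{\widetilde X_B/B}$. Hence a subsequence of the $\Omega_j$ converges to a holomorphic form $\Omega_0$ of norm one on $\widetilde X_{s_0}$. Let $V\subset\bC$ be a disc whose closure contains no $\sigma_i$. The integral of $|\Omega_j|^2$ over $g_{s_j}^{-1}(V)$ is $O(c_j^2)$. Therefore $\Omega_0$ vanishes on the open set $g_{s_0}^{-1}(V)$. Since $\widetilde X_{s_0}$ is a connected manifold, $\Omega_0=0$. This is a contradiction.
\end{proof}

We may now assume that $\Sigma_B$ is a disjoint union of $k$ sections. Each ordered quadruple of distinct sections has a cross-ratio $B\to\bP^1\backslash\{0,1,\infty\}$. Pull back the first cohomology of the Legendre family of elliptic curves along each of these maps, and let $\bW_B$ be the direct sum. The pair $(Y_B,\Sigma_B)$ is intrinsically attached to $\widetilde X_B$. So an isomorphism of the families $\widetilde X_B$, and in particular an element of $G$, acts on $\bW_B$ by permuting the summands. As in \S\ref{section_covers}, the local systems
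$$\End_G(\bH_B\oplus\bW_B)$$
glue to a polarized integral variation of Hodge structure $\bV^+_\Gamma$ on $S$.

\begin{prop}\label{prop_extremal_rank}
The period map of $\bV^+_\Gamma$ has generic rank at least $r(f)$.
\end{prop}
\begin{proof}
Replace $B$ by a small ball in $B'$ on which the Higgs field of $\bV_\Gamma^+$ has constant rank and $\rho_s$ has rank $r(f)$. Let $v$ be a holomorphic vector field on $B$ in the kernel of the Higgs field. It suffices to show that $\rho_s(v)=0$ for $s\in B$. By Lemma \ref{lem_End}, the Higgs fields of $\bH_B$ and $\bW_B$ both vanish on $v$.

Let $\widetilde\rho(v)\in H^1(\widetilde X_B,T_{\widetilde X_B/B})$ be the obstruction to lifting $v$, and let $\Omega\in H^0(\widetilde X_B,\omega_{\widetilde X_B/B})$. Since $B$ is Stein,
$$\widetilde\rho(v)\ip\Omega\in H^1(\widetilde X_B,\Omega^{n-1}_{\widetilde X_B/B})=H^0(B,R^1\widetilde f_\ast\Omega^{n-1}_{\widetilde X_B/B}).$$
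This section is $\theta_v(\Omega)=0$. Hence $v$ lifts to a holomorphic vector field $\xi_\Omega$ on $\{\Omega\neq0\}$. As in (\ref{align_saturated}), this set is $g^{-1}(U_\Omega)$ for an open subset $U_\Omega\subset Y_B$. The sets $U_\Omega$ cover $Y_B$, because the fibers are mobile. The field $\xi_\Omega$ descends to a vector field $\overline\xi_\Omega$ on $U_\Omega$. The local flows of these two fields are compatible with $g$, so they preserve its critical points and critical values. Thus $\overline\xi_\Omega$ is tangent to $\Delta$, and in particular to $\Sigma_B$.

Fix $s\in B$. The differences $\xi_\Omega-\xi_{\Omega'}$ restrict to a cocycle that represents the class $\widetilde\rho_s(v)\in N(\widetilde X_s)$ in $H^1(Y_s,g_{s\ast}T_{\widetilde X_s})$. Its image in $H^1(Y_s,T_{Y_s}(-\Sigma_s))$ is represented by the differences $\overline\xi_\Omega-\overline\xi_{\Omega'}$. So this image is the Kodaira-Spencer class of the family of pointed lines $(Y_B,\Sigma_B)$ in the direction $v$.

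The period map of the Legendre family is an immersion, and the Higgs field of $\bW_B$ vanishes on $v$. Hence $v$ annihilates all the cross-ratios, and this Kodaira-Spencer class is zero. Theorem \ref{thm_Torelli_iso}(2) gives $\widetilde\rho_s(v)=0$, and therefore $\rho_s(v)=0$.
\end{proof}

\subsection{A period map on the whole base}
\begin{thm}\label{thm_VHS}
Assume that the general fiber of $f$ is virtually mobile, and that it has either Kodaira dimension one or an Iitaka fibration of maximal variation. Then there is a polarized integral variation of Hodge structure $\bV$ on $S$ whose period map has generic rank at least $r(f)$. One can take $\bV=\bV_\Gamma$ for some $\Gamma$, except possibly when the general fiber has an extremal finite \'etale cover.
\end{thm}
\begin{proof}
Let $S^o$ be a smooth dense Zariski open subset of $S$ over which the assumptions hold and $\rho_s$ has rank $r(f)$.

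\emph{Case I.} Suppose that for some $s\in S^o$ there is a finite \'etale cover $X'\to X_s$ with $N(X')=0$. Choose $\Gamma$ so that $\widetilde X_s$ dominates $X'$. By Lemma \ref{lem_cover_Torelli}, the period map of $\bV_\Gamma$ has rank at least $r(f)$ at $s$, hence at a general point.

\emph{Case II.} Suppose that there is no such cover. By Theorem \ref{thm_Torelli_max} and Theorem \ref{thm_Torelli_iso}(1), the fibers have Kodaira dimension one, and every mobile cover of a fiber over $S^o$ is extremal. Choose $\Gamma$ so that $\widetilde X_s$ is mobile for one $s\in S^o$. In Kodaira dimension one, being mobile means that the canonical bundle is globally generated. Since $\widetilde f_\ast\omega_{\widetilde X_B/B}$ commutes with base change, this holds for all $s$ outside a proper closed analytic subset of $S$. So \S\ref{section_extremal} applies, and we take $\bV=\bV_\Gamma^+$ by Proposition \ref{prop_extremal_rank}.
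\end{proof}

\section{Hyperbolicity properties of the base}
\subsection{Exponential growth and big monodromy}
The following lemma is well known.

\begin{lem}\label{lem_free}
Let $\bV$ be a polarized integral variation of Hodge structure with non-zero Higgs field on a smooth quasi-projective variety. Then its monodromy group contains a non-abelian free group.
\end{lem}
\begin{proof}
If the monodromy were finite, the period map would be constant by the theorem of the fixed part \cite[7.22]{Sch73}. So the identity component of the Zariski closure of the monodromy group is non-trivial. It is semisimple by \cite[4.2.9]{Del71} and \cite[\S7]{Sch73}. Hence the monodromy group is not virtually solvable, and the Tits alternative \cite{Tit72} applies.
\end{proof}

\begin{proof}[Proof of the first two claims of Theorem \ref{thm_main}]
Let $\bV$ be given by Theorem \ref{thm_VHS}. If $r(f)>0$, apply Lemma \ref{lem_free} to the smooth locus of $S$. The monodromy representation factors through $\pi_1(S)$, so a quotient of $\pi_1(S)$ contains a non-abelian free group. Lifting its generators gives a free subgroup of $\pi_1(S)$.

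If $r(f)=\dim S$, let $S'$ be the set of smooth points at which the period map is an immersion. If $Z$ meets $S'$, then $\bV$ has non-zero Higgs field on the smooth locus of $Z$, which is an open subset of $Z^\nu$. Lemma \ref{lem_free} gives the second claim.
\end{proof}

\subsection{Weak positivity}
We use the following theorem of Zuo \cite{Zuo00} and Brunebarbe \cite{Bru18}.

\begin{thm}\label{thm_Zuo}
Let $\overline S$ be a projective manifold and $D$ a simple normal crossing divisor on it. If $\overline S\backslash D$ carries a polarized variation of Hodge structure with generically immersive period map, then $\Omega_{\overline S}(\log D)$ is weakly positive in the sense of Viehweg.
\end{thm}

\begin{proof}[Proof of the last claim of Theorem \ref{thm_main}]
If $r(f)=\dim S$, the variation $\bV$ of Theorem \ref{thm_VHS} is defined on all of $S=\overline S\backslash D$ and has generically immersive period map. Theorem \ref{thm_Zuo} applies to it.
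\end{proof}

\subsection{Topological hyperbolicity}
\begin{proof}[Proof of Corollary \ref{cor_main}]
Let $f_Z$ be the pullback of $f$ to $Z^\nu$. We claim that $r(f_Z)>0$. Otherwise $f_Z$ is analytically trivial over a small ball in $Z^\nu$. The first Chern class of the polarization is constant in such a trivialization, so the classifying map is constant on the ball. This contradicts quasi-finiteness. Claim (1) now follows from Theorem \ref{thm_main}.

Suppose that we are not in the exceptional case of (2). By Theorem \ref{thm_VHS} applied to $f_Z$, there is a subgroup $\Gamma$ for which the variation $\bV_\Gamma$ on $Z^\nu$ has non-zero Higgs field. This variation is the pullback of the variation $\bV_\Gamma$ on $S$. So its monodromy group is a quotient of the image of $\pi_1(Z^\nu)$ in $\pi_1(S)$, and (2) follows from Lemma \ref{lem_free}. Finally, a finitely generated group that contains a non-abelian free group has exponential growth. This gives the last assertion.
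\end{proof}

\end{document}
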